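\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hy}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\underline\lambda_r}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bnorm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
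\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Level and power of the rank test for\\ time-varying covariance matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rei\ss{} and Winkelmann test whether a spot covariance matrix has rank at most $r$ by summing the $(r+1)$st eigenvalues of local realised covariance matrices. We give a short proof of their main result, that this test has a non-asymptotic level and attains the optimal signal detection rate.

Under the null hypothesis we project onto the kernel of the spot covariance at one time point per block. Under the alternative we project an increment onto the orthogonal complement of $r$ neighbouring increments. No resolvent expansion, matrix Bernstein inequality, eigenvalue density or entropy bound is needed. The proof also shows that $r+1$ observations per block suffice, which they left open. One of the original critical values turns out to be too small for very rough covariances. We give a counterexample and correct the value by a factor of at most $4/3$.
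\end{abstract}

\section{Introduction}

Let $Y=X+Z$ be the sum of two independent $\R^d$-valued Brownian martingales on $[0,1]$ with deterministic, integrable spot covariance matrices $\Sigma_X(t)$ and $\Sigma_Z(t)$. The component $Z$ is a small idiosyncratic perturbation and may vanish. From $Y(i/n)$, $i=0,\ldots,n$, one wants to decide whether $\rank(\Sigma_X(t))\le r$ for all $t$. With $\Sigma_Y=\Sigma_X+\Sigma_Z$ and $J_i=[(i-1)/n,i/n)$, the data are the independent increments
\[
\xi_i:=Y(\tfrac in)-Y(\tfrac{i-1}n)\sim N(0,A_i),\qquad A_i:=\int_{J_i}\Sigma_Y(t)\,dt.
\]
For a block length $h$ with $nh,h^{-1}\in\N$ and the blocks $I_k=[kh,(k+1)h)$, \citet{RW}, henceforth RW, propose the test
\begin{equation}\label{EqTest}
\varphi={\bf 1}(T_{n,h}>\kappa),\qquad
T_{n,h}:=\sum_{k=0}^{h^{-1}-1}\lambda_{r+1}\Big(\sum_{i:\,J_i\subseteq I_k}\xi_i\xi_i^\top\Big).
\end{equation}
Their main result has two halves. Theorem 3.3 of RW gives critical values $\kappa$ with a uniform non-asymptotic level when $\Sigma_X$ has regularity $\beta$, with or without a spectral gap $\gap$. Theorem 3.5 of RW shows uniform consistency once the $(r+1)$st eigenvalue exceeds a constant multiple of $\kappa$. For $Z=0$ the two theorems yield the detection rate $n^{-\beta}\wedge\gap^{-1}n^{-2\beta}$, which is minimax optimal. All statement numbers and constants quoted from RW refer to the arXiv version of October 2021.

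For the level, RW project onto the lower eigenspace of the block average of $\Sigma_X$. They control this space by resolvent expansions and derive a matrix Bernstein inequality from the method of \citet{Tropp}. We project onto the kernel of $\Sigma_X$ at a single time instead. The perturbation bound then takes two lines, and a second moment calculation replaces the Bernstein inequality.

For the power, the difficulty is that the matrices $A_i$ need not commute or be close to each other. RW compute a joint eigenvalue density by integration over orthogonal groups and use it for a stochastic comparison with a Wishart matrix. They then apply a density bound of \citet{Edelman} and a covering of the Grassmannian. The covering requires exponentially many observations per block in terms of the dimension, and RW leave open whether $nh\ge r+1$ is enough (their Remark 3.6). We split the blocks into groups of $r+1$ increments and measure the distance of each increment from the span of the other $r$. Only one matrix $A_i$ enters at a time, so no comparison between them is needed. This gives the theorem for $nh\ge r+1$, with an explicit constant and an exponentially small error probability.

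One statement of RW needs a correction. Their critical value without a spectral gap relies on a bound for Besov functions in which a factor $2$ is missing, and Example \ref{ExCounter} shows that it can fail to keep the level. We prove that it is valid as printed for $\beta\ge1/4$, for $nh\le10^4$, and on H\"older balls. In all cases it is valid after multiplying the regularity constant by $4/3$. We do not determine the exact range of $\beta$ in which the printed value holds. The spectral gap case, the power theorem and the rates are obtained without any change or restriction.

Several ingredients are borrowed. From RW we keep the reduction to a subspace of dimension $d-r$, Gaussian concentration for the square root of the statistic, the concavity of the partial trace, the Chernoff bound and the idea of the lower bound. Bounding a least singular value by distances between columns and spans is standard in random matrix theory, see \citet{RV} and \citet{TV}. Splitting a sample covariance matrix into small groups is a familiar device for bounding its inverse, compare \citet{FW}. Earlier rank tests based on determinants of a few consecutive increments are due to \citet{JLT} and \citet{JP}. The closest later work known to us is \citet{Steck}, who allows for a drift under H\"older conditions. That paper also uses second moments under the null hypothesis, but it keeps the projection of RW and needs longer blocks for the power.

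Section \ref{SecSetting} contains the deterministic estimates. Section \ref{SecResults} treats level, power and detection rate. The appendix proves the two probabilistic lemmas and the lower bound. No result of RW is used. Their rank estimator and their stochastic volatility results are not discussed.

\section{Setting and first results}\label{SecSetting}

Fix $0\le r<d$ and put $\rho:=d-r$. We write $\norm{\cdot}$ for the Euclidean and the spectral norm, $\norm{\cdot}_{HS}$ for the Hilbert--Schmidt norm and $e_1,\ldots,e_d$ for the standard basis. All projections are orthogonal. A positive semi-definite matrix $S$ has eigenvalues $\lambda_1(S)\ge\cdots\ge\lambda_d(S)$ and partial trace $\trace_{>r}(S):=\sum_{j>r}\lambda_j(S)$. The Courant--Fischer and Ky Fan formulas \citep[Section 1.3]{Tao} give
\begin{align}
\lambda_{r+1}(S)&\le\norm{PSP}\quad\text{for every projection $P$ of rank $\rho$},\label{EqCF}\\
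\trace_{>r}(S)&=\min\{\trace(PSP)\,|\,P\text{ a projection of rank at least }\rho\}.\label{EqKF}
\end{align}
As a minimum of linear functionals, $\trace_{>r}$ is superadditive under sums and integrals. Clearly $\lambda_{r+1}(S)\le\trace_{>r}(S)\le\rho\lambda_{r+1}(S)$.

The only perturbation bound we need is the following.

\begin{lemma}\label{LemKernel}
Let $S,S'$ be positive semi-definite and let $P$ be a projection with $S'P=0$. Then $\norm{PSP}\le\norm{S-S'}$. If all non-zero eigenvalues of $S$ are at least $\lambda>0$, then also $\norm{PSP}\le\lambda^{-1}\norm{S-S'}^2$.
\end{lemma}

\begin{proof}
We have $SP=(S-S')P$, which gives the first bound. In the second case $S^2-\lambda S$ is positive semi-definite, so $\lambda\norm{PSP}\le\norm{PS^2P}=\norm{SP}^2\le\norm{S-S'}^2$.
\end{proof}

As in RW, the regularity of a matrix function $S\in L^q([0,1])$ is measured by its Besov seminorm and its variation within blocks:
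\begin{align*}
\abs{S}_{B^\beta_{q,\infty}}&:=\sup_{0<u\le1}u^{-\beta}\Big(\int_0^{1-u}\norm{S(t+u)-S(t)}^q\,dt\Big)^{1/q},\\
\Delta_p(S,h)&:=\Big(\frac1h\sum_k\int_{I_k}\int_{I_k}\norm{S(t)-S(s)}^p\,dt\,ds\Big)^{1/p}.
\end{align*}
By Jensen's inequality both are non-decreasing in the integrability index.

\begin{lemma}\label{LemBesov}
If $\abs{S}_{B^\beta_{q,\infty}}\le L$, then $\Delta_q(S,h)\le2^{1/q}Lh^\beta$. For $q=2$ we also have
\[
\Delta_1(S,h)\le\gamma_\beta Lh^\beta\quad\text{with}\quad\gamma_\beta:=2\int_0^1x^\beta\sqrt{1-x}\,dx.
\]
\end{lemma}

\begin{proof}
The set $E_u=\bigcup_k[kh,(k+1)h-u)\subseteq[0,1-u]$ has measure $1-u/h$. For $1\le p\le q$, symmetry and H\"older's inequality give
\[
\Delta_p(S,h)^p=\frac2h\int_0^h\int_{E_u}\norm{S(t+u)-S(t)}^p\,dt\,du
\le\frac2h\int_0^h(Lu^\beta)^p(1-u/h)^{1-p/q}\,du.
\]
Take $p=q$ and $(p,q)=(1,2)$.
\end{proof}

The constant $\gamma_\beta$ decreases in $\beta$, with $\gamma_0=4/3$ and $\gamma_{1/4}=2\Gamma(\frac54)\Gamma(\frac32)/\Gamma(\frac{11}4)=0.998\ldots<1$.

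\section{General results}\label{SecResults}

\subsection{Behaviour under the null hypothesis}

The hypotheses in this and the next subsection are those of RW.

\begin{definition}
Let $\beta\in(0,1)$, $L>0$, $\eps\ge0$ and $\gap>0$. The class $\Hy_0=\Hy_0(r,\beta,L,\eps)$ consists of all pairs $\Sigma=(\Sigma_X,\Sigma_Z)$ with
\[
\rank(\Sigma_X(t))\le r\text{ for all }t,\qquad\abs{\Sigma_X}_{B^\beta_{2,\infty}}\le L,\qquad\norm{\Sigma_Z}_{L^2}\le\eps.
\]
Its subclass $\Hy_0^{gap}=\Hy_0^{gap}(r,\beta,L,\eps,\gap)$ is defined by the further conditions $\abs{\Sigma_X}_{B^\beta_{4,\infty}}\le L$ and $\lambda_r(\Sigma_X(t))\ge\gap$ for all $t$.
\end{definition}

Fix $\alpha\in(0,1)$. For $\mu_1,\mu_2>0$ put
\[
\kappa_\alpha(\mu_1,\mu_2):=\min_{\delta>0}(1+\delta)(\mu_1+c_\delta\mu_2),\qquad
c_\delta:=\sqrt{\frac{\rho(\rho+1)}{nh}}+\frac{2\log(\alpha^{-1})}{\delta\sqrt n}.
\]

\begin{proposition}\label{PropLevel}
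Let $\rank(\Sigma_X(t))\le r$ for all $t$. Then $\PP_\Sigma(T_{n,h}>\kappa_\alpha(\mu_1,\mu_2))\le\alpha$ holds under either of the following conditions:
\begin{enumerate}
\item[(a)] $\Delta_p(\Sigma_X,h)+\norm{\Sigma_Z}_{L^p}\le\mu_p$ for $p=1,2$;
\item[(b)] $\lambda_r(\Sigma_X(t))\ge\gap$ for all $t$, and $\gap^{-1}\Delta_{2p}(\Sigma_X,h)^2+\norm{\Sigma_Z}_{L^p}\le\mu_p$ for $p=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta$ attain the minimum. For $s\in[0,h)$ and $t\in I_k$ put $f_s(t)=\norm{\Sigma_X(t)-\Sigma_X(kh+s)}$ and
\[
g_s(t)=\begin{cases}f_s(t)+\norm{\Sigma_Z(t)}&\text{in case (a)},\\ \gap^{-1}f_s(t)^2+\norm{\Sigma_Z(t)}&\text{in case (b)}.\end{cases}
\]
We have $h^{-1}\int_0^h\norm{f_s}_{L^q}^q\,ds=\Delta_q(\Sigma_X,h)^q$ for every $q$. By the inequalities of Minkowski and Jensen, the average of $\norm{g_s}_{L^p}$ over $s$ is therefore at most $\mu_p$, $p=1,2$. So we can fix an $s$ with
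\begin{equation}\label{EqOffset}
\norm{g_s}_{L^1}+c_\delta\norm{g_s}_{L^2}\le\mu_1+c_\delta\mu_2.
\end{equation}

Choose projections $P_k$ of rank $\rho$ with $\Sigma_X(kh+s)P_k=0$. Lemma \ref{LemKernel} gives $\norm{P_k\Sigma_Y(t)P_k}\le g_s(t)$ on $I_k$. For $J_i\subseteq I_k$ the vector $\eta_i=P_k\xi_i$ thus has a covariance matrix of rank at most $\rho$ and of norm at most $b_i:=\int_{J_i}g_s(t)\,dt$. By \eqref{EqCF} and the Cauchy--Schwarz inequality,
\[
T_{n,h}\le\sum_k\bnorm{\sum_{i:\,J_i\subseteq I_k}\eta_i\eta_i^\top},\qquad
\sum_ib_i=\norm{g_s}_{L^1},\qquad\sum_ib_i^2\le n^{-1}\norm{g_s}_{L^2}^2.
\]
Lemma \ref{LemUpper} below, with $K=h^{-1}$ and $x=\log(\alpha^{-1})$, shows that $T_{n,h}\le(1+\delta)(\norm{g_s}_{L^1}+c_\delta\norm{g_s}_{L^2})$ with probability at least $1-\alpha$. Now use \eqref{EqOffset}.
\end{proof}

\begin{theorem}\label{ThmLevel}
The test \eqref{EqTest} has level $\alpha$
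\begin{enumerate}
\item[(a)] uniformly over $\Hy_0$ if $\kappa\ge\kappa_\alpha(\gamma_\beta Lh^\beta+\eps,\ \sqrt2Lh^\beta+\eps)$;
\item[(b)] uniformly over $\Hy_0^{gap}$ if $\kappa\ge\kappa_\alpha(\mu,\mu)$ with $\mu=\sqrt2\,\gap^{-1}L^2h^{2\beta}+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Insert Lemma \ref{LemBesov} into Proposition \ref{PropLevel}, with $q=2$ in (a) and $q=4$ in (b).
\end{proof}

It remains to compare these critical values with those in Theorem 3.3 of RW. In terms of $C_{\rho,1}=(1+2\sqrt{\log\rho})\sqrt{2\rho+4}$ and $C_{\rho,2}=(1+\log\rho)(\rho+4)$, theirs are
\begin{align*}
\kappa^{RW}&=(Lh^\beta+\eps)\min_{\delta>0}(1+\delta)\Big(1+\frac{2C_{\rho,1}+8C_{\rho,2}}{\sqrt{nh}}+\frac{8\log(\alpha^{-1})}{\delta\sqrt n}\Big),\\
\kappa^{RW}_{gap}&=\Big(\frac{2L^2h^{2\beta}}{\gap}+\eps\Big)\min_{\delta>0}(1+\delta)\Big(1+\frac{(r+4)(C_{\rho,1}+4C_{\rho,2})}{2\sqrt{nh}}+\frac{(2r+8)\log(\alpha^{-1})}{\delta\sqrt n}\Big).
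\end{align*}

\begin{corollary}\label{CorRW}
The critical value $\kappa^{RW}_{gap}$ gives level $\alpha$ uniformly over $\Hy_0^{gap}$. The critical value $\kappa^{RW}$ gives level $\alpha$ at every $\Sigma\in\Hy_0$ with
\begin{equation}\label{EqRWstep}
\Delta_1(\Sigma_X,h)\le Lh^\beta,
\end{equation}
and uniformly over $\Hy_0$ if $\beta\ge1/4$ or $nh\le10^4$. With $\frac43L$ in place of $L$ in its definition, $\kappa^{RW}$ gives level $\alpha$ uniformly over $\Hy_0$ for all parameters.
\end{corollary}

\begin{proof}
Since $\sqrt{\rho(\rho+1)}\le\rho+1\le C_{\rho,2}$, the value $\kappa^{RW}_{gap}$ dominates that of Theorem \ref{ThmLevel}(b) term by term. Put $m=Lh^\beta+\eps$. From $8C_{\rho,2}\ge2(\rho+1)+36$ we get, again term by term,
\[
\kappa^{RW}\ge\kappa_\alpha(\mu_1,\sqrt2\,m)\quad\text{whenever}\quad\mu_1\le(1+36/\sqrt{nh})\,m.
\]
Apply Proposition \ref{PropLevel}(a) with $\mu_1=m$ under \eqref{EqRWstep}, and with $\mu_1=\frac43m$ if $nh\le10^4$. By Lemma \ref{LemBesov}, \eqref{EqRWstep} holds on $\Hy_0$ for $\beta\ge1/4$, and it always holds with $\frac43L$ in place of $L$.
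\end{proof}

Inequality \eqref{EqRWstep} is immediate if $\norm{\Sigma_X(t)-\Sigma_X(s)}\le L\abs{t-s}^\beta$. RW use it on all of $\Hy_0$, but their derivation omits the factor $2$ that appears in the proof of Lemma \ref{LemBesov}. The next example shows that the critical value itself is affected. It uses Fr\'echet's isometric embedding of a finite metric space into $\ell^\infty$.

\begin{example}\label{ExCounter}
Let $d=16$, $r=15$, $h=1$, $\eps=0$, $\beta=1/200$ and $L=16^\beta<1.014$. On $\{1,\ldots,16\}$ define a metric by $D(i,j)=1$ for $1\le\abs{i-j}\le3$ and $D(i,j)=8/7$ for $\abs{i-j}\ge4$. Let $\Sigma_X$ be equal to $S_j=\diag(D(1,j),\ldots,D(16,j))$ on the $j$th of $16$ equal subintervals of $[0,1]$. Then $\rank(S_j)=15$ and $\norm{S_i-S_j}=D(i,j)$.

The function $\Phi(u)=\int_0^{1-u}\norm{\Sigma_X(t+u)-\Sigma_X(t)}^2dt$ is linear between the points $l/16$. It satisfies $\Phi(0)=0$ and $\Phi(l/16)\le1$, because $\frac34(\frac87)^2<1$. Hence $\Phi(u)\le(16u)\wedge1\le(16u)^{2\beta}$, so $(\Sigma_X,0)\in\Hy_0$.

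Every row of $D$ has one zero, at most six entries $1$ and otherwise entries $8/7$. As $n\to\infty$, we thus have in probability
\[
T_{n,1}\to\lambda_{16}\Big(\int_0^1\Sigma_X(t)\,dt\Big)=\min_i\frac1{16}\sum_jD(i,j)=\frac{6+9\cdot\frac87}{16}=\frac{57}{56}>1.017,
\]
whereas $\kappa^{RW}\to L$. The rejection probability tends to one.
\end{example}

\subsection{Power and optimal detection rate}

\begin{definition}
For $\hbar\in(0,1)$ and $v>0$, the class $\Hy_1(r,\hbar,v)$ consists of all continuous, positive semi-definite $\Sigma_X$ with
\[
\sup_{\abs I\ge\hbar}\,\abs I\min_{t\in I}\lambda_{r+1}(\Sigma_X(t))\ge v,
\]
where $I$ runs through the closed subintervals of $[0,1]$. No condition is imposed on $\Sigma_Z$.
\end{definition}

\begin{theorem}\label{ThmPower}
Let $C=30(d-r)(r+1)^4$ and $\kappa>0$. If $nh\ge r+1$ and $n\hbar\ge8(r+1)$, then
\[
\sup_{\Sigma_X\in\Hy_1(r,\hbar,C\kappa)}\PP_\Sigma(T_{n,h}\le\kappa)\le\exp\Big(-\frac{n\hbar}{8(r+1)}\Big).
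\]
In particular, the tests \eqref{EqTest} with block lengths $h_n\ge(r+1)/n$ and any critical values $\kappa_n>0$ are uniformly consistent over $\Hy_1(r,\hbar_n,C\kappa_n)$ whenever $n\hbar_n\to\infty$.
\end{theorem}

\begin{remark}
This contains Theorem 3.5 of RW, which assumes $h_n\to0$, $\hbar_n/h_n\to\infty$ and $nh_n\ge2(r+1)C_{d,r+1}$ with a covering constant $C_{d,r+1}\ge1$. The condition $nh\ge r+1$ cannot be weakened, since otherwise $T_{n,h}=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmPower}]
By compactness there is an interval $I$ with $\abs I\ge\hbar$ on which $\lambda_{r+1}(\Sigma_X(t))\ge C\kappa/\abs I$. Superadditivity of $\trace_{>r}$ gives
\[
\trace_{>r}(A_i)\ge\int_{J_i}\lambda_{r+1}(\Sigma_X(t))\,dt\ge a:=\frac{C\kappa}{n\abs I}\qquad\text{for }J_i\subseteq I.
\]
Cut each block into cells, each made of at least $r+1$ and at most $2r+1$ consecutive intervals $J_i$. At most two cells meet $I$ without being contained in it. So the number $N$ of cells contained in $I$ satisfies
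\begin{equation}\label{EqN}
N\ge\frac{n\abs I}{2r+1}-2\ge\frac{n\abs I}{4(r+1)}.
\end{equation}
For the $\ell$th of these cells let $W_\ell=\lambda_{r+1}(\sum_i\xi_i\xi_i^\top)$, with the sum over its first $r+1$ increments. The $W_\ell$ are independent. Superadditivity and $\lambda_{r+1}\le\trace_{>r}\le\rho\lambda_{r+1}$ yield
\[
\rho\,T_{n,h}\ge\sum_k\trace_{>r}\Big(\sum_{i:\,J_i\subseteq I_k}\xi_i\xi_i^\top\Big)\ge\sum_{\ell=1}^NW_\ell.
\]
By Markov's inequality and Lemma \ref{LemLower} below with $\theta=N/(2\rho\kappa)$,
\[
\PP_\Sigma(T_{n,h}\le\kappa)\le e^{\theta\rho\kappa}\prod_{\ell=1}^N\E\big[e^{-\theta W_\ell}\big]
\le\Big(\frac{e\rho(r+1)^3\kappa}{Na}\Big)^{N/2}.
\]
By \eqref{EqN} we have $Na\ge C\kappa/(4(r+1))$, so the bracket is at most $4e/30<e^{-1}$. Finally, $N/2\ge n\hbar/(8(r+1))$.
\end{proof}

The two theorems give Corollary 3.7 of RW, now with the shortest possible blocks.

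\begin{corollary}\label{CorRate}
Let $n\hbar_n\to\infty$, and let $\eps$ and $\gap$ depend on $n$ arbitrarily. There are tests of uniform level $\alpha$ that are uniformly consistent over $\Hy_1(r,\hbar_n,v_n)$, where
\[
v_n=C'(Ln^{-\beta}+\eps)\text{ for }\Hy_0,\qquad
v_n=C'\big((Ln^{-\beta})\wedge(\gap^{-1}L^2n^{-2\beta})+\eps\big)\text{ for }\Hy_0^{gap},
\]
and $C'$ depends only on $d$ and $\alpha$.
\end{corollary}

\begin{proof}
Take $h=(r+1)/n$ and the critical values of Theorem \ref{ThmLevel}, using the smaller of the two for $\Hy_0^{gap}\subseteq\Hy_0$. Then apply Theorem \ref{ThmPower}.

If $r+1$ does not divide $n$, omit the last increments, at most $r$ in number. The level proof only uses that there are at most $h^{-1}$ blocks. In the count \eqref{EqN}, attach the omitted intervals to the last cell.
\end{proof}

For $\eps=0$ this rate is optimal. The following is the content of Proposition 3.9 of RW. For completeness, a variant of their construction is given in Appendix \ref{AppTechnical}.

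\begin{proposition}\label{PropLB}
Let $1\le r<d$, $c=2^{-5/2}\pi^{-1}$ and $v=(cLn^{-\beta})\wedge(\gap^{-1}c^2L^2n^{-2\beta})$. There are an element of $\Hy_0^{gap}(r,\beta,L,0,\gap)$ and an element of $\Hy_1(r,\hbar,v)$ under which the increments have the same law. Hence no test separates these classes. The same holds for $\Hy_0(r,\beta,L,0)$ with $v=cLn^{-\beta}$.
\end{proposition}

\appendix
\section{Further results and proofs}

\subsection{An upper matrix concentration bound}

We use the Gaussian concentration inequality \citep[Theorem 5.6]{BLM}: if $\zeta$ is a standard Gaussian vector and $F$ is Lipschitz with constant $\Lambda$, then $\PP(F(\zeta)>\E[F(\zeta)]+\Lambda\sqrt{2x})\le e^{-x}$ for all $x>0$.

\begin{lemma}\label{LemUpper}
Let $\eta_i\sim N(0,B_i)$, $i=1,\ldots,n$, be independent with $\rank(B_i)\le\rho$ and $\norm{B_i}\le b_i$. Let $G_1,\ldots,G_K$ partition $\{1,\ldots,n\}$ and write $\norm b=(\sum_ib_i^2)^{1/2}$. For $\delta,x>0$ we have, with probability at least $1-e^{-x}$,
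\[
U:=\sum_{k=1}^K\bnorm{\sum_{i\in G_k}\eta_i\eta_i^\top}\le(1+\delta)\Big(\sum_ib_i+\norm b\big(\sqrt{K\rho(\rho+1)}+2x/\delta\big)\Big).
\]
\end{lemma}

\begin{proof}
The matrices $\eta_i\eta_i^\top-B_i$ are independent and centred, with
\[
\E\big[\norm{\eta_i\eta_i^\top-B_i}_{HS}^2\big]=\trace(B_i)^2+\trace(B_i^2)\le\rho(\rho+1)b_i^2.
\]
The triangle inequality, $\norm{\cdot}\le\norm{\cdot}_{HS}$ and the Cauchy--Schwarz inequality therefore give
\[
\E[U]\le\sum_ib_i+\sum_k\Big(\rho(\rho+1)\sum_{i\in G_k}b_i^2\Big)^{1/2}\le\sum_ib_i+\norm b\sqrt{K\rho(\rho+1)}.
\]
For $z=(z_1,\ldots,z_n)\in(\R^d)^n$ let $M_k(z)$ be the matrix with columns $B_i^{1/2}z_i$, $i\in G_k$, and put $F(z)=(\sum_k\norm{M_k(z)}^2)^{1/2}$. Then $U$ has the law of $F(\zeta)^2$. The function $F$ is a seminorm with $F(z)^2\le\sum_ib_i\norm{z_i}^2\le\norm b\norm z^2$, so it is Lipschitz with constant $\norm b^{1/2}$. Hence $\sqrt U\le\sqrt{\E[U]}+\sqrt{2x\norm b}$ with probability at least $1-e^{-x}$. Square this and use $(y+y')^2\le(1+\delta)(y^2+y'^2/\delta)$.
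\end{proof}

\subsection{A lower matrix concentration bound}

\begin{lemma}\label{LemLower}
Let $\xi_j\sim N(0,A_j)$, $j=1,\ldots,r+1$, be independent with $\trace_{>r}(A_j)\ge a>0$. Then $W=\lambda_{r+1}(\sum_j\xi_j\xi_j^\top)$ satisfies
\[
\E\big[e^{-\theta W}\big]\le\Big(\frac{(r+1)^3}{2\theta a}\Big)^{1/2},\qquad\theta>0.
\]
\end{lemma}

\begin{proof}
Let $Q_j$ be the projection onto the orthogonal complement of the vectors $\xi_i$, $i\ne j$. It has rank at least $\rho$ and is independent of $\xi_j$.

Since $W$ is the smallest eigenvalue of the Gram matrix of the $\xi_j$, we have $W=\norm{\sum_ix_i\xi_i}^2$ for some unit vector $x\in\R^{r+1}$. Applying $Q_j$ gives $W\ge x_j^2\norm{Q_j\xi_j}^2$ for every $j$. Some coordinate has $x_j^2\ge1/(r+1)$, so with $\tau=\theta/(r+1)$
\[
e^{-\theta W}\le\sum_{j=1}^{r+1}\exp\big(-\tau\norm{Q_j\xi_j}^2\big).
\]
Given $Q_j$, the vector $Q_j\xi_j$ is centred Gaussian with covariance $Q_jA_jQ_j$. By \eqref{EqKF} the eigenvalues $\nu_1,\ldots,\nu_d\ge0$ of this matrix sum to at least $a$. Thus
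\[
\E\big[\exp(-\tau\norm{Q_j\xi_j}^2)\,\big|\,Q_j\big]=\prod_{i=1}^d(1+2\tau\nu_i)^{-1/2}\le(2\tau a)^{-1/2}.
\]
Take expectations and sum over $j$.
\end{proof}

\subsection{Technical results for Section \ref{SecResults}}\label{AppTechnical}

\begin{proof}[Proof of Proposition \ref{PropLB}]
Put $a=Ln^{-\beta}/(2\pi)$, $\lambda=a\vee\gap$, $\psi(t)=(a/\lambda)\sin(2\pi nt)$ and
\[
w(t)=\cos(\psi(t))\,e_r+\sin(\psi(t))\,e_{r+1},\qquad
\Sigma_X(t)=\lambda\Big(\sum_{j<r}e_je_j^\top+w(t)w(t)^\top\Big).
\]
This matrix has rank $r$ and $r$th eigenvalue $\lambda\ge\gap$. Moreover,
\[
\norm{\Sigma_X(t)-\Sigma_X(s)}=\lambda\abs{\sin(\psi(t)-\psi(s))}\le2\pi a\big((n\abs{t-s})\wedge1\big)\le L\abs{t-s}^\beta,
\]
so $(\Sigma_X,0)\in\Hy_0^{gap}$. On every $J_i$ the average of $\Sigma_X$ is the same matrix
\[
\bar\Sigma=\lambda\diag(1,\ldots,1,1-q,q,0,\ldots,0),\qquad q=\int_0^1\sin^2(\psi(t))\,dt,
\]
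with $q$ in position $r+1$. The constant covariance $\bar\Sigma$ thus generates the same law of the increments.

As $\abs\psi\le1$ and $\sin^2(1)>2^{-1/2}$, we have $2^{-1/2}\psi^2\le\sin^2\psi\le\psi^2$. Therefore $2^{-3/2}(a/\lambda)^2\le q\le1/2$ and
\[
\lambda_{r+1}(\bar\Sigma)=\lambda q\ge2^{-3/2}\big(a\wedge(a^2/\gap)\big)\ge v,
\]
which shows $\bar\Sigma\in\Hy_1(r,\hbar,v)$. For $\Hy_0$ take $\gap=a$, so that $\lambda q\ge2^{-3/2}a=cLn^{-\beta}$.
\end{proof}

\end{document}
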